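\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{mathrsfs}
\usepackage[left=1.3in,top=1in,right=1.3in,bottom=1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\B}{\mathbb B}
\newcommand{\F}{\mathbb F}
\newcommand{\OO}{\mathscr O}
\newcommand{\UU}{\mathscr U}
\newcommand{\FF}{\mathscr F}
\newcommand{\db}{\bar\partial}
\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\PU}{PU}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\begin{document}

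\title[\'Etale rigidity of compactified ball quotients]{\'Etale rigidity of Hirzebruch's surfaces and of compactified ball quotients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the smooth toroidal compactification of a two-dimensional ball quotient with cusps of depth greater than $8\pi/3$ is infinitesimally rigid, and so are all its finite \'etale covers. We show that Hirzebruch's surfaces of Chern slope $3-4/n^2$ are \'etale rigid for $n\ge 3$ and not rigid for $n=2$, answering two questions of Stover and Urz\'ua.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}\label{sIntroduction}
%%%%%%%%%%%%%%%%%%%%%%%

Let $X$ be a compact complex manifold and $\Def(X)$ its Kuranishi space. One calls $X$ \emph{rigid} if all its sufficiently small deformations are isomorphic to $X$, or equivalently if $\Def(X)$ has dimension zero \cite[Theorem 2.3]{BaCa18}. This holds when $X$ is \emph{infinitesimally rigid}, that is, when $H^1(X,T_X)=0$. Following Bauer and Catanese \cite[Definition 2.1]{BaCa18}, we say that $X$ is \emph{\'etale (infinitesimally) rigid} if every finite \'etale cover of $X$ is (infinitesimally) rigid. Compact quotients of the ball $\B^2$ are \'etale infinitesimally rigid by the theorem of Calabi and Vesentini \cite{CaVe60}. Beauville surfaces are rigid but not \'etale rigid.

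In 1984 Hirzebruch \cite{Hir84} constructed minimal surfaces of general type $X_n$, $n\ge 2$, with
\[
c_1^2(X_n)=3n^7-4n^5,\qquad c_2(X_n)=n^7 .
\]
Their Chern slopes tend to the Bogomolov--Miyaoka--Yau bound $3$. The surface $X_n$ is a $(\Z/n)^3$-cover of a blown up abelian surface, and it is \'etale of degree $n^2$ over an intermediate cyclic cover $V_n$; see Definition \ref{dHirzebruch}. Zuo \cite{Zuo89} proved that $V_3$ is rigid, and Stover and Urz\'ua \cite{StUr22} proved that $V_n$ is rigid for every odd $n\ge3$. They asked in \cite[Question 1.2]{StUr22} whether the $X_n$ are rigid and whether the $V_n$ are \'etale rigid. They also expected $V_n$ to be rigid for even $n$.

We answer both questions and treat all values of $n$.

\begin{theorem}\label{tMainHirzebruch}
For every $n\ge 3$ the surfaces $X_n$ and $V_n$ are \'etale infinitesimally rigid. The surfaces $X_2$ and $V_2$ are not rigid.
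\end{theorem}

These surfaces are toroidal compactifications of noncompact ball quotients. We obtain the first assertion from a version of the Calabi--Vesentini theorem for such compactifications. Its hypothesis concerns the \emph{depth} of the lattice, which measures how large the cusp neighbourhoods can be while remaining embedded and disjoint (Definition \ref{dDepth}).

\begin{theorem}\label{tMainVanishing}
Let $\Gamma\subset\PU(2,1)$ be a torsion-free, non-cocompact lattice whose parabolic elements are unipotent, and let $X$ be the toroidal compactification of $\B^2/\Gamma$. If $\Gamma$ has depth greater than $8\pi/3$, then
\[
H^1(X,T_X\otimes\UU)=0
\]
for every unitary flat vector bundle $\UU$ on $X$. In particular, $X$ is \'etale infinitesimally rigid.
\end{theorem}

The lattice need not be arithmetic. Every non-cocompact lattice has a subgroup of finite index to which the theorem applies: starting from any of the smooth compactifications above, it is enough to pass to a cover ramified to order at least $5$ along each boundary curve (Corollary \ref{cFive}). The constant $8\pi/3=8.377\ldots$ cannot be replaced by a number smaller than $6$, because $V_2$ comes from a lattice of depth at least $6$. We do not know the optimal constant.

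To see what has to be proved, let $D\subset X$ be the boundary, a disjoint union of elliptic curves with negative normal bundle. There is an exact sequence
\[
H^1(X,T_X(-\log D))\to H^1(X,T_X)\to H^1(D,N_{D/X}).
\]
The first group vanishes by a theorem of Fujiki \cite{Fuj92}. For ball quotients of higher dimension the last group vanishes as well, by Kodaira's theorem. For surfaces it has dimension $-D^2>0$, so one must exclude deformations in which boundary curves disappear. Stover and Urz\'ua do this for $V_n$ by computing its irregularity from a presentation of the lattice.

Our argument takes place in the cusps and is therefore insensitive to \'etale covers of $X$. The hyperbolic metric on the cotangent bundle of $X\setminus D$ is Nakano positive. We modify it in each cusp, making the directions tangent and normal to the boundary grow at different exponential rates. The new metric is still Nakano positive, and its square integrable holomorphic sections are exactly the $1$-forms regular on $X$. The $L^2$ estimates for $\db$ then give the vanishing. Fujiki's theorem is not needed.

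\medskip

The paper is organised as follows. In Section \ref{sDepth} we recall toroidal compactifications and give lower bounds for the depth. In Section \ref{sMetrics} we compute the curvature of a family of metrics on a cusp; the identity in Lemma \ref{lCurvature} is the main technical point. In Section \ref{sVanishing} we prove Theorem \ref{tMainVanishing}. In Section \ref{sHirzebruch} we show that $X_n$ and $V_n$ come from lattices of depth at least $3n$, which exceeds $8\pi/3$ when $n\ge3$. Finally, in Section \ref{sTwo} we show that $V_2$ and $X_2$ deform.

Metrics modified inside complex hyperbolic cusps appear in the work of Hummel and Schroeder \cite{HuSc96}. Bakker and Tsimerman \cite{BaTs18} bounded the positivity of the divisors $K_X+tD$ in terms of the size of the cusps. They pointed out that such bounds can be obtained by replacing the potential of the hyperbolic metric with a tangent line, and our construction is an analogue of this idea in rank two. Bigness and ampleness properties of $\Omega^1_X$ were proved by Cadorel \cite{Cad16}, Wong \cite{Won18} and Memariansorkhabi \cite{Mem22}. For the vanishing of $H^1(X,K_X\otimes\Omega_X^1)$ we use positivity in the stronger sense of Nakano.

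%%%%%%%%%%%%%%%%%%%%%%%
\section{Ball quotients and the depth of their cusps}\label{sDepth}
%%%%%%%%%%%%%%%%%%%%%%%

In this section we fix coordinates near the boundary and collect two facts about the depth. For the construction of toroidal compactifications we refer to \cite{AMRT75,Mok12} and to the summary in \cite[Section 2]{BaTs18}.

\begin{definition}
A lattice $\Gamma\subset\PU(2,1)$ is \emph{admissible} if it is torsion-free, it is not cocompact, and all its parabolic elements are unipotent.
\end{definition}

Every non-cocompact lattice has an admissible subgroup of finite index, and the two groups have the same parabolic fixed points. Given such a point $p$, we identify $\B^2$ with the Siegel domain
\[
\{(\xi,\tau)\in\C^2 \mid u:=\im\tau-|\xi|^2>0\}
\]
so that $p=\infty$. The stabiliser of $p$ in $\PU(2,1)$ is generated by the rotations of $\xi$, the dilations $(\xi,\tau)\mapsto(r\xi,r^2\tau)$ with $r>0$, and the \emph{Heisenberg translations}
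\begin{equation}\label{fHeisenberg}
(\xi,\tau)\mapsto(\xi+\eta,\ \tau+2i\bar\eta\xi+i|\eta|^2+t),\qquad \eta\in\C,\ t\in\R .
\end{equation}
The latter act transitively on each level set of $u$. Those with $\eta=0$ are called \emph{vertical}. The vertical translations in a lattice $\Lambda$ with parabolic fixed point $p$ form an infinite cyclic group. We write its generator as $\tau\mapsto\tau+s_p(\Lambda)$ with $s_p(\Lambda)>0$.

\begin{definition}\label{dDepth}
For a non-cocompact lattice $\Lambda$ and $d>0$ set
\[
H_p(\Lambda,d):=\{u>s_p(\Lambda)/d\}.
\]
We say that $\Lambda$ has \emph{depth at least $d$} if these horoballs are pairwise disjoint as $p$ runs through all parabolic fixed points of $\Lambda$. It has \emph{depth greater than $d_0$} if it has depth at least $d$ for some $d>d_0$.
\end{definition}

A dilation multiplies $u$ and $s_p(\Lambda)$ by the same factor, so $H_p(\Lambda,d)$ does not depend on the coordinates. This notion is also called uniform depth; compare \cite{BaTs18,Mem22}.

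Let $\Gamma$ be admissible and put $U=\B^2/\Gamma$. The stabiliser $\Gamma_p$ consists of Heisenberg translations, and their parameters $\eta$ form a lattice $L_p\subset\C$. The \emph{toroidal compactification} of $U$ is a smooth projective surface $X=U\cup D$, obtained by adding the elliptic curve $\C/L_p$ at the cusp $p$. Local coordinates along this curve are
\begin{equation}\label{fq}
\xi\quad\text{and}\quad q=e^{2\pi i\tau/s_p(\Gamma)},
\end{equation}
and the curve is given by $q=0$. If $\Gamma$ has depth at least $d$, the quotients $H_p(\Gamma,d)/\Gamma_p$ embed in $U$ as disjoint punctured neighbourhoods of the components of $D$.

\begin{lemma}\label{lCovers}
Let $\Gamma$ be admissible of depth at least $d$. Let $f\colon X'\to X$ be a finite surjective morphism from a connected normal surface, \'etale over $U$. Then $X'$ is the toroidal compactification of $\B^2/\Gamma'$ for a subgroup $\Gamma'\subset\Gamma$ of finite index. If the ramification index of $f$ is at least $m$ along every component of $f^{-1}(D)$, then $\Gamma'$ has depth at least $md$.
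\end{lemma}

\begin{proof}
Write $f^{-1}(U)=\B^2/\Gamma'$ and $m_p=s_p(\Gamma')/s_p(\Gamma)$. The covering $\B^2/\Gamma'\to U$ extends to a finite morphism of the toroidal compactifications, given in the coordinates (\ref{fq}) by $(\xi,q')\mapsto(\xi,(q')^{m_p})$. A finite \'etale cover of $U$ has a unique extension to a normal finite cover of $X$, so this morphism is $f$. The ramification indices are therefore the $m_p$. If $m_p\ge m$, then $H_p(\Gamma',md)\subset H_p(\Gamma,d)$.
\end{proof}

The next statement is a known form of Shimizu's lemma; compare Parker \cite{Par98}. We include the proof because the exact constants matter below. The classical lemma \cite{Shi63} says that if a discrete subgroup of $\mathrm{PSL}_2(\R)$ contains $\tau\mapsto\tau+s$ with $s>0$, then every nonzero lower left entry of one of its elements has absolute value at least $1/s$.

\begin{lemma}\label{lShimizu}
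Every non-cocompact lattice $\Lambda\subset\PU(2,1)$ has depth at least $1$. If $\Lambda$ is torsion-free, it has depth at least $2$.
\end{lemma}

\begin{proof}
Let $p\ne p'$ be parabolic fixed points. Choose Siegel coordinates with $p=\infty$ and $p'=(0,0)$. The automorphism
\[
j(\xi,\tau)=(\xi/\tau,-1/\tau)
\]
exchanges $p$ and $p'$ and satisfies $u\circ j=u/|\tau|^2$. We use $j$ as Siegel coordinates at $p'$ and put $s=s_p(\Lambda)$, $s'=s_{p'}(\Lambda)$. Since $|\tau|\ge u$, a point of $H_p(\Lambda,d)\cap H_{p'}(\Lambda,d)$ satisfies
\[
u>\frac sd,\qquad \frac1u\ge\frac{u}{|\tau|^2}>\frac{s'}d .
\]
So the two horoballs are disjoint as soon as $ss'\ge d^2$.

The generators of the vertical translations at $p$ and $p'$ preserve the half-plane $\{\xi=0\}$ and act on it by
\[
\begin{pmatrix}1&s\\0&1\end{pmatrix},\qquad \begin{pmatrix}1&0\\-s'&1\end{pmatrix}.
\]
The group they generate acts properly discontinuously on this half-plane, so $ss'\ge1$ by the classical lemma. The product of the two matrices has trace $2-ss'$. If $ss'<4$, it is elliptic. Then $\Lambda$ contains a nontrivial element with a fixed point in $\B^2$, and such an element has finite order.
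\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%
\section{Properties of invariant metrics on a cusp}\label{sMetrics}
%%%%%%%%%%%%%%%%%%%%%%%

We now construct the metric that will be used near the boundary. Fix a cusp, write $s=s_p(\Gamma)$, and rescale the coordinates by setting
\[
z=2\sqrt{\pi/s}\,\xi,\qquad w=\frac{2\pi i\tau}{s},\qquad y=\frac{4\pi u}{s}=-w-\bar w-|z|^2 .
\]
Then
\begin{equation}\label{fHoroball}
q=e^w,\qquad e^{-y}=|q|^2e^{|z|^2},\qquad H_p(\Gamma,d)=\{y>4\pi/d\}.
\end{equation}
The $(1,0)$-forms $dz$ and
\[
\theta:=-\partial y=dw+\bar z\,dz
\]
are invariant under Heisenberg translations. We normalise the hyperbolic K\"ahler form as
\[
\omega=-i\partial\db\log y=\frac{i\,dz\wedge d\bar z}{y}+\frac{i\,\theta\wedge\bar\theta}{y^2}.
\]

\begin{definition}\label{dMetric}
For smooth positive functions $P,Q$ on $(0,\infty)$, let $h_{P,Q}$ be the Hermitian metric on $\Omega^1_{\B^2}$ for which $dz$ and $\theta$ are orthogonal and
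\[
|dz|^2=P(y),\qquad|\theta|^2=Q(y).
\]
\end{definition}

This metric is invariant under Heisenberg translations. For $P=y$ and $Q=y^2$ it is the metric induced by $\omega$.

We recall the Nakano form of a Hermitian holomorphic vector bundle $(\FF,h)$. Let $(e_\lambda)$ be a local holomorphic frame and put $h_{\lambda\bar\mu}=h(e_\lambda,e_\mu)$, with $h$ linear in the first variable. At a point where the frame is orthogonal, the Nakano form takes on the tensor $v=\sum v^{j\lambda}\,\partial_j\otimes e_\lambda\in T\otimes\FF$ the value
\begin{equation}\label{fNakano}
\Theta(v)=-\sum_{j,k,\lambda,\mu}\partial_j\db_k h_{\lambda\bar\mu}\;v^{j\lambda}\,\overline{v^{k\mu}}
+\sum_\nu\frac1{h_{\nu\bar\nu}}\Bigl|\sum_{j,\lambda}\partial_jh_{\lambda\bar\nu}\;v^{j\lambda}\Bigr|^2 .
\end{equation}
The metric is \emph{Nakano positive} if $\Theta(v)>0$ for all $v\ne0$. We write $|v|$ for the norm defined by $\omega$ and $h$.

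For $h=h_{P,Q}$ it suffices, by invariance, to work at points with $z=0$. There we write
\[
v=\alpha\,\partial_z\otimes dz+\beta\,\partial_z\otimes dw+\gamma\,\partial_w\otimes dz+\delta\,\partial_w\otimes dw ,
\]
so that
\begin{equation}\label{fNorm}
|v|^2=\frac{P|\alpha|^2+Q|\beta|^2}{y}+\frac{P|\gamma|^2+Q|\delta|^2}{y^2}.
\end{equation}

\begin{lemma}\label{lCurvature}
Assume that for some smooth function $a(y)$ we have
\begin{equation}\label{fODE}
P'=aP,\qquad Q'=\tfrac32aQ+\tfrac12P,
\end{equation}
and put $\rho=P/Q$. Then
\begin{equation}\label{fRho}
\rho'=-\tfrac12(a+\rho)\rho ,
\end{equation}
and at the points with $z=0$ the Nakano form of $h_{P,Q}$ is
\begin{equation}\label{fSquares}
\Theta(v)=(a+\rho)P\,\bigl|\alpha+\tfrac12\delta\bigr|^2+\tfrac12(3a-\rho)Q\,|\beta|^2-a'\bigl(P|\gamma|^2+\tfrac32Q|\delta|^2\bigr).
\end{equation}
\end{lemma}

\begin{proof}
In the holomorphic frame $e_1=dz$, $e_2=dw=\theta-\bar z\,dz$ we have
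\[
h_{1\bar1}=P,\qquad h_{1\bar2}=-zP,\qquad h_{2\bar1}=-\bar zP,\qquad h_{2\bar2}=Q+|z|^2P .
\]
The frame is orthogonal at $z=0$. Since $\partial_wy=-1$ and $\partial_zy=-\bar z$, the first derivatives that contribute to (\ref{fNakano}) at $z=0$ are
\[
\partial_wh_{1\bar1}=-P',\qquad\partial_zh_{1\bar2}=-P,\qquad\partial_wh_{2\bar2}=-Q',
\]
and the second derivatives that contribute are
\begin{align*}
\partial_z\db_zh_{1\bar1}&=-P',&\partial_z\db_zh_{2\bar2}&=P-Q',&\partial_z\db_wh_{1\bar2}&=P',\\
\partial_w\db_wh_{1\bar1}&=P'',&\partial_w\db_wh_{2\bar2}&=Q'',&\partial_w\db_zh_{2\bar1}&=P'.
\end{align*}
Therefore
\begin{align*}
\Theta(v)={}&P'|\alpha|^2+(Q'-P)|\beta|^2-P''|\gamma|^2-Q''|\delta|^2-2P'\re(\alpha\bar\delta)\\
&+\frac{(P')^2}{P}|\gamma|^2+\frac{|P\alpha+Q'\delta|^2}{Q}.
\end{align*}
With $a=P'/P$ and $b:=Q'/Q$ this becomes
\begin{equation}\label{fGeneral}
\Theta(v)=(a+\rho)P|\alpha|^2+2(b-a)P\re(\alpha\bar\delta)-b'Q|\delta|^2+(b-\rho)Q|\beta|^2-a'P|\gamma|^2 .
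\end{equation}
The second equation in (\ref{fODE}) says that $b=\frac12(3a+\rho)$. Hence
\[
b-a=\tfrac12(a+\rho),\qquad b-\rho=\tfrac12(3a-\rho).
\]
As $\rho'=(a-b)\rho$, we get (\ref{fRho}), and then
\[
-b'Q=-\tfrac32a'Q+\tfrac14(a+\rho)P .
\]
Substituting these three expressions in (\ref{fGeneral}) gives (\ref{fSquares}).
\end{proof}

\begin{example}\label{eHyperbolic}
The functions $P=y$ and $Q=y^2$ satisfy (\ref{fODE}) with $a=\rho=1/y$. All coefficients in (\ref{fSquares}) are then positive, so the hyperbolic metric on $\Omega^1_{\B^2}$ is Nakano positive. At $y=1$ we find
\[
\Theta(v)=|v|^2+|\alpha+\delta|^2 .
\]
This is the positivity behind the Calabi--Vesentini theorem for compact quotients of $\B^2$.
\end{example}

\begin{proposition}\label{pMetric}
Let $1<y_1<3/2$. There are smooth positive functions $P,Q$ on $(0,\infty)$ and a number $0<\kappa<1$ such that
\begin{enumerate}
\item[(a)] $P=y$ and $Q=y^2$ for $y\le y_1$;
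\item[(b)] $h_{P,Q}$ is Nakano positive everywhere, and $\Theta(v)\ge|v|^2$ for $y\gg0$;
\item[(c)] $1\le P\le e^{\kappa y}$ and $e^y\le Q\le e^{(1+\kappa)y}$ for $y\gg0$.
\end{enumerate}
\end{proposition}

\begin{proof}
Choose $c$ and $\kappa$ with
\[
\tfrac23<c<1/y_1,\qquad c<\kappa<1 .
\]
Since $c+1/y<1/y_1$ for large $y$, there is a smooth function $a$ on $(0,\infty)$ such that
\[
a'<0\ \text{ everywhere},\qquad a=\frac1y\ \text{ for }y\le y_1,\qquad a=c+\frac1y\ \text{ for }y\gg0 .
\]
In particular $a>c>2/3$ everywhere. Let $P,Q$ solve the linear system (\ref{fODE}) with $P(y_1)=y_1$ and $Q(y_1)=y_1^2$. Example \ref{eHyperbolic} gives (a). Both functions increase on $[y_1,\infty)$, so they are positive.

We prove (b). For $y\le y_1$ we use Example \ref{eHyperbolic} again. By (\ref{fRho}) we have $\rho'\le-\rho/3$. Thus $\rho$ decays exponentially, and $\rho\le1/y_1<1$ for $y\ge y_1$. In this range
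\[
a+\rho>\tfrac23,\qquad\tfrac12(3a-\rho)>\tfrac12,\qquad-a'>0,
\]
so (\ref{fSquares}) is positive definite. Now take $y\ge3$ so large that $-a'=1/y^2$ and $\rho\le1/y$. From $|\alpha|^2\le2|\alpha+\frac12\delta|^2+\frac12|\delta|^2$ and $P=\rho Q$ we obtain
\[
\frac{P|\alpha|^2}{y}\le\frac23P\,\bigl|\alpha+\tfrac12\delta\bigr|^2+\frac{Q|\delta|^2}{2y^2}.
\]
Comparing (\ref{fNorm}) with (\ref{fSquares}) now gives $|v|^2\le\Theta(v)$.

For (c), note that $P$ is a positive constant times $ye^{cy}$ for large $y$. By (\ref{fODE}),
\[
(QP^{-3/2})'=\tfrac12P^{-1/2},
\]
which is positive and integrable at infinity. Hence $Q$ is asymptotic to a positive constant times $y^{3/2}e^{3cy/2}$. The bounds follow from $0<c<\kappa$ and $1<\frac32c<1+\kappa$.
\end{proof}

\begin{remark}\label{rConstant}
This is where the constant in Theorem \ref{tMainVanishing} comes from. We shall need $Q\ge e^y$ to prevent forms with a logarithmic pole along $D$ from being square integrable. As $Q$ grows like $P^{3/2}$, the decreasing function $a$ has to stay above $2/3$. It must therefore leave the graph of $1/y$ before $y=3/2$. By (\ref{fHoroball}) there is room for this in the cusp when $4\pi/d<3/2$.
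\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%
\section{Vanishing of the first cohomology of the tangent bundle}\label{sVanishing}
%%%%%%%%%%%%%%%%%%%%%%%

In this section we prove Theorem \ref{tMainVanishing}. We first state the case of the $L^2$ existence theorem that we need.

\begin{theorem}\label{tLTwo}
Let $(U,\omega)$ be a complete K\"ahler surface and $(\FF,h)$ a Hermitian holomorphic vector bundle on $U$. Assume that $\Theta(v)\ge\varepsilon|v|^2$ for some $\varepsilon>0$ and all $v\in T_U\otimes\FF$. Then every smooth, square integrable, $\db$-closed $(2,1)$-form with values in $\FF$ equals $\db f$ for a smooth, square integrable $(2,0)$-form $f$ with values in $\FF$.
\end{theorem}

\begin{proof}
See \cite{AnVe65} and \cite[Th\'eor\`eme 4.1]{Dem82}. The solution is smooth because $\db$ is elliptic on $(2,0)$-forms.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tMainVanishing}]
Put $\FF=\Omega_X^1\otimes\UU^\vee$. By Serre duality we have to show that
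\[
H^1(X,K_X\otimes\FF)=0 .
\]
We give $U=X\setminus D$ the complete K\"ahler metric $\omega$.

\medskip

\textbf{Step 1: The metric on $\FF|_U$.} Let $\Gamma$ have depth at least $d>8\pi/3$, and choose $y_1$ with
\[
\max(1,4\pi/d)<y_1<3/2 .
\]
Let $P,Q,\kappa$ be as in Proposition \ref{pMetric}. By (\ref{fHoroball}), the regions $\{y>4\pi/d\}/\Gamma_p$ are disjoint open subsets of $U$, one for each cusp. The metric $h_{P,Q}$ descends to each of them and agrees with the hyperbolic metric for $y\le y_1$. We extend it to the rest of $U$ by the hyperbolic metric. Let $h$ be its tensor product with the flat metric of $\UU^\vee$.

In a flat unitary frame of $\UU^\vee$, the Hermitian bundle $\FF$ is an orthogonal sum of copies of the cotangent bundle. So $h$ is Nakano positive on $U$, and $\Theta(v)\ge|v|^2$ outside a compact subset. It follows that $\Theta(v)\ge\varepsilon|v|^2$ on all of $U$ for some $\varepsilon>0$.

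In the next two steps we work in a small polydisc $\Delta\subset X$ centred at a point of $D$, with coordinates $(z,q)$ and a flat unitary frame of $\UU^\vee$. Arguing componentwise, we may omit $\UU^\vee$. On $\Delta$ the function $e^y|q|^2$ is bounded above and below by positive constants. Moreover, $|dz\wedge dq|_\omega^2\,dV_\omega$ is a constant multiple of the Lebesgue measure $d\mu$.

\medskip

\textbf{Step 2: Forms that are smooth on $X$ are square integrable.} Since $dq=q(\theta-\bar z\,dz)$, Proposition \ref{pMetric}(c) gives
\[
|dz|_h^2=P=O(|q|^{-2\kappa}),\qquad|dq|_h^2=|q|^2(Q+|z|^2P)=O(|q|^{-2\kappa}).
\]
For the hyperbolic metric we have
\[
|d\bar z|_\omega^2=y,\qquad|d\bar q|_\omega^2=|q|^2(y^2+|z|^2y).
\]
Let $g$ be an $\FF$-valued form of type $(2,0)$ or $(2,1)$ which is smooth on a neighbourhood of the closure of $\Delta$. Then
\[
|g|^2\,dV_\omega\le C\,\bigl|\log|q|\bigr|\,|q|^{-2\kappa}\,d\mu
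\]
for some constant $C$. This is integrable because $\kappa<1$.

\medskip

\textbf{Step 3: Square integrable holomorphic sections extend across $D$.} A holomorphic section of $K_X\otimes\FF$ on $\Delta\setminus D$ can be written as
\[
\sigma=(dz\wedge dq)\otimes(f_1\,dz+f_2\,dq)
=(dz\wedge dq)\otimes\bigl((f_1-\bar zqf_2)\,dz+qf_2\,\theta\bigr)
\]
with $f_1,f_2$ holomorphic on $\Delta\setminus D$. If $\sigma$ is square integrable, then
\[
\int_{\Delta\setminus D}\Bigl(P\,|f_1-\bar zqf_2|^2+Q|q|^2\,|f_2|^2\Bigr)\,d\mu<\infty .
\]
By Proposition \ref{pMetric}(c), both $P$ and $Q|q|^2$ are bounded below by a positive constant. Hence $f_2$, and then also $f_1$, lies in $L^2(d\mu)$. The Laurent expansion in $q$ of a holomorphic function in $L^2(d\mu)$ has no negative terms. So $f_1$ and $f_2$ are holomorphic on $\Delta$, and $\sigma$ extends to a section of $K_X\otimes\FF$.

\medskip

\textbf{Step 4: Solving the $\db$-equation on $X$.} Represent a class in $H^1(X,K_X\otimes\FF)$ by a smooth $\db$-closed $\FF$-valued $(2,1)$-form $g$ on $X$. Its restriction to $U$ is square integrable by Step 2. By Step 1 and Theorem \ref{tLTwo}, there is a smooth square integrable form $f$ on $U$ with $\db f=g$.

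Near a point of $D$, the Dolbeault lemma gives a form $f_0$ which is smooth across $D$ and satisfies $\db f_0=g$. On a small enough $\Delta\setminus D$, the difference $f-f_0$ is holomorphic, and it is square integrable by Step 2. It extends holomorphically to $\Delta$ by Step 3. Thus $f$ extends smoothly to $X$, and $\db f=g$ holds on $X$ by continuity. This proves the vanishing.

\medskip

Finally, let $\pi\colon W\to X$ be a finite \'etale cover. The bundle $\pi_*\OO_W$ is associated with a permutation representation of $\pi_1(X)$, so it is unitary flat. Therefore
\[
H^1(W,T_W)=H^1(X,T_X\otimes\pi_*\OO_W)=0 .\qedhere
\]
\end{proof}

\begin{corollary}\label{cFive}
Let $X=U\cup D$ be the toroidal compactification associated with an admissible lattice. Let $X'\to X$ be a connected normal finite cover, \'etale over $U$ and ramified to order at least $5$ along every curve over $D$. Then $X'$ is \'etale infinitesimally rigid.

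Moreover, every non-cocompact lattice in $\PU(2,1)$ has an admissible subgroup $\Gamma'$ of finite index such that all subgroups of finite index in $\Gamma'$ have \'etale infinitesimally rigid toroidal compactifications.
\end{corollary}

\begin{proof}
By Lemmas \ref{lCovers} and \ref{lShimizu}, the lattice of $X'$ has depth at least $10>8\pi/3$. This gives the first assertion.

For the second, pass to an admissible subgroup $\Gamma$. Choose one parabolic fixed point for each cusp, and let $\gamma_1,\dots,\gamma_k$ generate the corresponding groups of vertical translations. As a finitely generated linear group, $\Gamma$ is residually finite. So it has a normal subgroup $\Gamma'$ of finite index containing none of the elements $\gamma_i^j$ with $1\le j\le4$. The first assertion applies to every subgroup of finite index in $\Gamma'$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%
\section{\'Etale rigidity of Hirzebruch's surfaces}\label{sHirzebruch}
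%%%%%%%%%%%%%%%%%%%%%%%

We now recall the construction of $X_n$ and $V_n$ and estimate the depth of their lattices.

Let $\zeta=e^{\pi i/3}$, let $E=\C/\Z[\zeta]$, and let $A=E\times E$ with coordinates $x=(x_1,x_2)$. Consider the four homomorphisms $A\to E$ given by
\[
\ell_1=x_1,\qquad\ell_2=x_2,\qquad\ell_3=x_2-x_1,\qquad\ell_4=x_2-\zeta x_1 .
\]
Their kernels $T_1,\dots,T_4$ are elliptic curves of slopes $\infty,0,1,\zeta$. Since $\zeta$ and $1-\zeta$ are units, any two of them meet only at the origin, and they do so transversally.

Let $Y_n$ be the blowup of $A$ in the set $A[n]$ of $n$-torsion points. Let $D^{(n)}\subset Y_n$ be the strict transform of $\bigcup_i\ell_i^{-1}(E[n])$. It is a disjoint union of $4n^2$ elliptic curves of self-intersection $-n^2$. Multiplication by $n$ induces an \'etale cover $Y_n\to Y_1$ under which $D^{(n)}$ is the preimage of $D^{(1)}$.

\begin{theorem}\label{tBallQuotient}
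There is an admissible lattice $\Gamma_1$ such that $Y_1$ is the toroidal compactification of $\B^2/\Gamma_1$, with boundary $D^{(1)}$.
\end{theorem}

\begin{proof}
This is due to Hirzebruch \cite{Hir84} and Holzapfel \cite{Hol86}; see also \cite[Section 2]{StUr22}.
\end{proof}

\begin{definition}\label{dHirzebruch}
For $n\ge2$ let $\varphi_n$ be a rational function on $E$ with divisor $\sum_{t\in E[n]}(t)-n^2(0)$, and put $f_i=\varphi_n\circ\ell_i$. The surfaces $X_n$ and $V_n$ are the normalisations of $Y_n$ in the fields
\[
\C(A)\Bigl(\sqrt[n]{f_2/f_1},\sqrt[n]{f_3/f_1},\sqrt[n]{f_4/f_1}\Bigr)\quad\text{and}\quad\C(A)\Bigl(\sqrt[n]{f_2f_3/(f_1f_4)}\Bigr)
\]
respectively.
\end{definition}

The order of $f_i$ is congruent to $1$ modulo $n$ along every exceptional curve of $Y_n$ and along the strict transform of every component of $\ell_i^{-1}(E[n])$. It is zero along all other curves. Hence both covers are branched exactly along $D^{(n)}$, with ramification index $n$. In particular they are smooth, and $X_n\to V_n$ is \'etale.

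Corollary \ref{cFive} already applies when $n\ge5$. To reach $n=3$ and $n=4$ we use the symmetries of the four curves.

\begin{proposition}\label{pDepthThree}
The lattice $\Gamma_1$ has depth at least $3$.
\end{proposition}

\begin{proof}
Let $G_0$ be the group of automorphisms of $A$ that fix the origin and permute $T_1,\dots,T_4$. It preserves the ample divisor $\sum T_i$, so it is finite. It acts on $Y_1$ and on $\B^2/\Gamma_1$. The lifts of its elements to $\B^2$ form a lattice $\Lambda$ in which $\Gamma_1$ is normal of finite index.

Put $\lambda=\zeta^{-2}$ and consider
\[
g(x_1,x_2)=(\lambda x_1,\ x_2+\lambda x_1),\qquad g'(x_1,x_2)=(x_2,\ \zeta x_1).
\]
They act on slopes by $m\mapsto\zeta^2m+1$ and $m\mapsto\zeta/m$. The first map fixes $\infty$ and permutes $0,1,\zeta$ cyclically. The second exchanges $0$ with $\infty$ and $1$ with $\zeta$. So $g,g'\in G_0$, and $G_0$ is transitive on the four cusps. Moreover, $g$ has order $3$ and fixes $T_1$ pointwise.

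Let $p$ be a parabolic fixed point corresponding to $T_1$, and choose a lift $\tilde g\in\Lambda$ of $g$ that fixes $p$. It normalises the group of vertical translations of $\Gamma_1$ at $p$, so it involves no dilation. Thus it is a rotation $\xi\mapsto\nu\xi$ followed by a translation (\ref{fHeisenberg}). It acts on the boundary curve $\C/L_p$ by $\xi\mapsto\nu\xi+\eta$. This action is trivial, so $\nu=1$ and $\eta\in L_p$. After composing with an element of $\Gamma_1$, we may therefore assume that $\tilde g$ is a vertical translation.

Since $\tilde g\notin\Gamma_1$ and $\tilde g^3\in\Gamma_1$, we get $s_p(\Lambda)\le s_p(\Gamma_1)/3$. By transitivity this holds at every parabolic fixed point. Hence
\[
H_p(\Gamma_1,3)\subset H_p(\Lambda,1)
\]
for all $p$, and the horoballs on the right are pairwise disjoint by Lemma \ref{lShimizu}.
\end{proof}

\begin{theorem}\label{tAllCovers}
Let $W\to Y_1$ be a connected normal finite cover which is \'etale outside $D^{(1)}$ and ramified to order at least $3$ along every curve over $D^{(1)}$. Then $W$ is smooth and \'etale infinitesimally rigid. In particular, this holds for $X_n$ and $V_n$ when $n\ge3$.
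\end{theorem}

\begin{proof}
By Lemma \ref{lCovers} and Proposition \ref{pDepthThree}, $W$ is the toroidal compactification associated with an admissible lattice of depth at least $9$. As $9>8\pi/3$, Theorem \ref{tMainVanishing} applies.
\end{proof}

\begin{remark}
Only the ramification indices enter the proof. Thus, for $n\ge3$, the conclusion holds for every cover of $Y_n$ that is branched exactly along $D^{(n)}$ with index $n$. It does not depend on the choice of characters or of $n$-th roots of line bundles implicit in Definition \ref{dHirzebruch}.
\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%
\section{A compactified ball quotient of depth at least six that is not rigid}\label{sTwo}
%%%%%%%%%%%%%%%%%%%%%%%

It remains to treat $n=2$. Here we may take $\varphi_2=\wp'$, so $V:=V_2$ is the double cover $\pi\colon V\to Y_2$ given birationally by
\[
r^2=F(x):=\prod_{i=1}^4\wp'(\ell_i(x)).
\]
Let $N\subset Y_2$ be the sum of the $16$ exceptional curves. We have $N^2=-16$, $N\cdot D^{(2)}=64$ and $(D^{(2)})^2=-64$, and the branch curves are elliptic. Hence
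\[
c_1^2(V)=2\bigl(N+\tfrac12D^{(2)}\bigr)^2=64,\qquad c_2(V)=2c_2(Y_2)=32 ,
\]
and Riemann--Roch gives
\begin{equation}\label{fChi}
\chi(V,T_V)=\tfrac16(7c_1^2-5c_2)=48 .
\end{equation}
We shall find a group of automorphisms of $V$ for which the invariant part of this Euler characteristic is negative. The count is modelled on Schoen surfaces, which have the same Chern slope and carry an involution with $40$ isolated fixed points \cite{CMLR15}.

We identify $E[2]$ with $\Z[\zeta]/2=\F_4$ and $A[2]$ with $\F_4^2$. The kernels of $\ell_1,\dots,\ell_4$ are four of the five lines through the origin in $\F_4^2$. Let $R$ be the fifth. For $e\in R$, the involution
\[
\sigma_e(x)=e-x
\]
acts on $Y_2$. These four involutions commute and generate a group of order $8$, whose remaining elements are the translations by $R$.

\begin{lemma}\label{lIotaZero}
The involution $\sigma_0$ lifts to an involution $\iota_0$ of $V$ with exactly $64$ fixed points.
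\end{lemma}

\begin{proof}
The function $F$ is even, so we can put $\iota_0(x,r)=(-x,-r)$. The fixed locus of $\sigma_0$ on $Y_2$ is $N$. Near the exceptional curve over $b\in A[2]$, use coordinates $(t,m)$ with $x=b+(t,tm)$. Each factor of $F$ has order $1$ or $-3$ along $t=0$, so the order of $F$ is a multiple $4k$ of $4$.

The preimage $C\subset V$ of the exceptional curve is a double cover of it with four branch points. The function field of $C$ is generated by $m$ and $r/t^{2k}$. Since $\iota_0$ sends $(t,m,r)$ to $(-t,m,-r)$, it acts on $C$ as the covering involution. Thus it has four fixed points over each of the $16$ exceptional curves.
\end{proof}

\begin{lemma}\label{lIotaE}
Let $e\in R\setminus\{0\}$. Then $\sigma_e$ has two lifts to $V$. One of them is an involution $\iota_e$ with exactly $32$ fixed points, and the other has no fixed points.
\end{lemma}

\begin{proof}
Let $k\in E[2]\setminus\{0\}$. The function $\wp-\wp(k)$ has divisor $2(k)-2(0)$, so a suitable constant multiple $\psi_k$ of it satisfies $\psi_k(t+k)=1/\psi_k(t)$. Differentiating and using that $\wp'$ is odd, we find
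\begin{equation}\label{fWp}
\wp'(k-t)=\wp'(t)/\psi_k(t)^2 .
\end{equation}
If $2t=k$, then $t+k=-t$, so $\psi_k(t)=\pm1$. The four solutions of $2t=k$ form two pairs $\{t,t+k\}$. As $\psi_k$ is even of degree $2$, it takes different values on the two pairs. So for $2t=k$ and $k'\in E[2]$ we have
\begin{equation}\label{fSign}
\psi_k(t+k')=\begin{cases}\psi_k(t)&\text{if }k'/k\in\F_2,\\-\psi_k(t)&\text{if }k'/k\notin\F_2.\end{cases}
\end{equation}

All four elements $k_i=\ell_i(e)$ are nonzero. Put $\Psi=\prod_i\psi_{k_i}\circ\ell_i$. By (\ref{fWp}) we have $F\circ\sigma_e=F/\Psi^2$, so $\sigma_e$ has the two lifts
\[
(x,r)\mapsto(e-x,\ \pm r/\Psi(x)).
\]
The fixed points of $\sigma_e$ are the $16$ points $x$ with $2x=e$. At such a point every $\ell_i(x)$ has order $4$. Hence $F(x)\neq0,\infty$, there are two points of $V$ over $x$, and $\Psi(x)=\pm1$.

We claim that this sign is the same at all $16$ points. They differ by elements $b\in A[2]$. By (\ref{fSign}) we must show that an even number of the four ratios $\ell_i(b)/\ell_i(e)$ lie outside $\F_2$. If $b\in R$, the ratios are all equal. If $b\notin R$, they are pairwise distinct: two ratios with the same value $\lambda$ would put $b-\lambda e$ in two different kernels, giving $b=\lambda e$. In this case the ratios exhaust $\F_4$, and exactly two lie outside $\F_2$. This proves the claim.

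So one lift fixes all $32$ points over the fixed points of $\sigma_e$, and the other fixes none. The square of the first lift is a covering transformation fixing an unramified point, so it is the identity.
\end{proof}

\begin{theorem}\label{tTwo}
We have $\dim\Def(V_2)\ge2$. In particular, neither $V_2$ nor $X_2$ is rigid.
\end{theorem}

\begin{proof}
Choose distinct nonzero elements $e,e'\in R$ and let $G=\langle\iota_0,\iota_e,\iota_{e'}\rangle$. A conjugate of $\iota_e$ in $G$ is a lift of $\sigma_e$ with fixed points, so it equals $\iota_e$ by Lemma \ref{lIotaE}. The same holds for $\iota_{e'}$. Thus $G$ is generated by three commuting involutions, and it maps isomorphically onto the group of order $8$ generated by $\sigma_0,\sigma_e,\sigma_{e'}$.

The three elements of $G$ over nontrivial translations act freely. The four elements over $\sigma_0,\sigma_e,\sigma_{e'},\sigma_{e+e'}$ have only isolated fixed points, at least $64+32+32=128$ in total when counted for each element separately. The holomorphic Lefschetz formula \cite{AtBo68} says that an automorphism $g$ of finite order with isolated fixed points satisfies
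\[
\sum_i(-1)^i\operatorname{tr}\bigl(g^*\mid H^i(V,T_V)\bigr)=\sum_{g(x)=x}\frac{\operatorname{tr}(dg_x^{-1})}{\det(1-dg_x)} .
\]
For an involution, $dg_x=-1$, so each fixed point contributes $-1/2$. Averaging over $G$ and using (\ref{fChi}), we obtain
\[
\sum_i(-1)^i\dim H^i(V,T_V)^G\le\frac18\Bigl(48-\frac{128}2\Bigr)=-2 .
\]

The Kuranishi space is the zero locus of a holomorphic map germ $H^1(V,T_V)\to H^2(V,T_V)$. If we construct this map with a $G$-invariant Hermitian metric, it is $G$-equivariant and so maps invariants to invariants. Therefore
\[
\dim\Def(V)\ge\dim H^1(V,T_V)^G-\dim H^2(V,T_V)^G\ge2 .
\]
Finally, a compact complex manifold with a rigid finite \'etale cover is rigid \cite[Proposition 2.5]{BaCa18}. Since $X_2\to V_2$ is \'etale, $X_2$ is not rigid either.
\end{proof}

Theorems \ref{tAllCovers} and \ref{tTwo} together prove Theorem \ref{tMainHirzebruch}.

\begin{remark}
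By Lemma \ref{lCovers} and Proposition \ref{pDepthThree}, the lattice of $V_2$ has depth at least $6$. So the best possible constant in Theorem \ref{tMainVanishing} lies between $6$ and $8\pi/3$. The same example shows that the ramification order $3$ in Theorem \ref{tAllCovers} is optimal.
\end{remark}

\end{document}
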